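\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{pro}{Proposition}
\newtheorem{dfi}{Definition}
\newtheorem{ntn}{Notation}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}
\newtheorem{exa}{Example}

\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\HH{\mathbf{H}}
\DeclareMathOperator{\diam}{diam}

\newenvironment{pf}{\begin{trivlist}\item[]{\bf Proof\ }}
{\mbox{}\hfill\rule{.08in}{.08in}\end{trivlist}}

\title{Cup-products in $L^{q,p}$-cohomology:\\ a proof without bi-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Pansu's theorem comparing the $L^{q,p}$-cohomology of a bounded geometry manifold with its packing cohomology, and of the resulting quasi-isometry invariance, products and limiting exponents included. It rests on one explicit homotopy formula and one subdivision lemma. We also correct one point: the comparison holds for all sizes taken together, but can fail at a single size.
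\end{abstract}

\tableofcontents

\section{Introduction}

$L^{q,p}$-cohomology measures the failure of closed $L^p$ forms to have $L^q$ primitives. Its discretization and its quasi-isometry invariance were obtained in many cases in \cite{Gr}, \cite{P95}, \cite{El}, \cite{BP}, \cite{Duc}, \cite{Gen}. Pansu's Theorem 1 in \cite{P} adds limiting exponents and cup-products, and requires bi-Lipschitz charts only. Its proof develops Leray's method for towers of bi-complexes attached to nested coverings, and applies it twice. This paper gives a direct proof, in three steps.
\begin{enumerate}
\item Attach a Poincar\'e homotopy operator $P_y$ to each point $y$ of a net. The products $P_{y_j}\cdots P_{y_0}$ invert Whitney's map from cochains to forms, up to an explicit homotopy.
\item Observe that, on cocycles, Whitney's map is exactly multiplicative.
\item Pass to large sizes by subdividing large simplices into small ones.
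\end{enumerate}

Let us recall the setting. Manifolds are connected and balls are open.

\begin{dfi}
A Riemannian $n$-manifold $X$ has \emph{bounded geometry} if there are $M\geq2$ and $0<r_0\leq1$ such that every $x\in X$ is the center $\varphi_x(0)$ of an $M$-bi-Lipschitz chart $\varphi_x$, defined on the unit ball $\B\subset\R^n$, with image $U_x\supset B(x,r_0)$. Its cohomology \emph{vanishes uniformly up to degree $k-1$} if to each $R$ corresponds an $\tilde R$ such that all inclusions $B(x,R)\subset B(x,\tilde R)$ induce zero in reduced real cohomology of degree $\leq k-1$.

The space $H^{q,p,j}(X)$ consists of closed $L^p$ $j$-forms, modulo those which have an $L^q$ primitive.
\end{dfi}

\begin{dfi}
A \emph{$j$-simplex} is a tuple $\sigma=(x_0,\ldots,x_j)$ of points of $X$. It has \emph{size $S$}, $0<S\leq\infty$, if it lies in a ball of radius $S$. A \emph{cochain of size $S$} is a real function on simplices of size $S$. One sets $\delta\kappa(\sigma)=\kappa(\partial\sigma)$ and
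$$
(\kappa\smile\lambda)(x_0,\ldots,x_{a+b})=\kappa(x_0,\ldots,x_a)\,\lambda(x_a,\ldots,x_{a+b}).
$$
For $\ell\geq1$ and $0<R\leq S<\infty$, a \emph{packing} is a family of balls $B_i$ with radii in $[R,S]$ whose dilates $\ell B_i$ are disjoint. The \emph{packing norm} is
$$
\|\kappa\|_{p,\ell,R,S}=\sup_{\text{packings}}\Big\|\big(\sup_{\sigma\subset B_i}|\kappa(\sigma)|\big)_i\Big\|_{\ell^p}.
$$
A cochain of finite size is \emph{$\ell^p$} if this norm is finite ($\ell$ and $R$ do not matter, see Lemma \ref{norms}). A cochain of size $\infty$ is $\ell^p$ if it is so at all finite sizes. The \emph{packing cohomology} $H_S^{q,p,j}(X)$ consists of $\ell^p$ $j$-cocycles of size $S$, modulo those which have an $\ell^q$ primitive.
\end{dfi}

\begin{ntn}
Fix $k\geq1$. A form or cochain is \emph{exact} if it has a primitive (locally integrable, in the case of forms), with no condition at infinity. It is \emph{admissible} if it is closed of degree $<k$, or exact of degree $k$. We write $\HH^{q,p,j}$ and $\HH_S^{q,p,j}$ for the spaces of classes of admissible elements, with their quotient topologies. Thus $\HH$ means cohomology if $j<k$ and exact cohomology if $j=k$.

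The pairs $(p,q)=(1,\frac{n}{n-1})$ and $(n,\infty)$ are called \emph{limiting}.
\end{ntn}

\begin{thm}\label{main}
Let $1\leq p\leq q\leq\infty$ satisfy $\frac1p-\frac1q\leq\frac1n$. Let $X$ be a Riemannian $n$-manifold of bounded geometry whose cohomology vanishes uniformly up to degree $k-1$. Let $0\leq j\leq k$. For forms, replace $L^1$ with $L^{\mathcal H^1}$ if $(p,q,j)=(1,\frac n{n-1},n)$, and $L^\infty$ with $L^{BMO}$ if $(p,q,j)=(n,\infty,1)$, see subsection \ref{hardy}.
\begin{enumerate}
\item $\HH^{q,p,j}(X)$ is isomorphic to $\HH_\infty^{q,p,j}(X)$, the packing cohomology at all sizes.
\item For every finite $S>0$ there is a finite $S'\geq S$ such that the restriction maps $\HH_{S''}^{q,p,j}(X)\to\HH_S^{q,p,j}(X)$, $S'\leq S''\leq\infty$, all have the same image. This image is a direct summand, isomorphic to $\HH^{q,p,j}(X)$.
\item These isomorphisms are topological and multiplicative. A quasi-isometry between two such manifolds induces topological, multiplicative isomorphisms of the spaces $\HH^{q,p,j}$.
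\item If $(p,q)$ is not limiting, the isomorphisms of item 1, and those induced by quasi-isometries, come from homotopy equivalences of complexes of Banach spaces.
\end{enumerate}
\end{thm}

This is Theorem 1 of \cite{P}, with one addition and one correction. The addition is that the isomorphisms are topological for limiting pairs too. The correction concerns the words ``at all sizes''. In \cite{P}, they are taken to mean that $\HH^{q,p,j}(X)$ is the whole of $\HH_S^{q,p,j}(X)$ for each finite $S$ separately. \emph{In that reading, the assertion is false}, already for a metric on the $3$-sphere (Example \ref{berger}). Items 1 and 2 replace it. We do not discuss the separate theorem of \cite{P} on contact manifolds.

Several ingredients are classical. Whitney's map comes from \cite{We}, \cite{Wh}. Our homotopy formula is modelled on Dupont's contraction of the forms on a simplex, \cite{Dup}; see \cite[Section 3]{Get}, where integration over a face is written as a product of cone operators. What we observe is that the formula uses nothing but the relations $dP_y+P_yd=1$. It therefore applies to the averaged operators of \cite{IL}, taken in unrelated bi-Lipschitz charts. Building bounded chain maps and homotopies by induction on dimension is the usual route to quasi-isometry invariance, \cite{Gr}, \cite{P95}, \cite{BP}, and the use of all sizes at once goes back to \cite{P95}, \cite{El}.

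The closest earlier argument is that of Pansu and Rumin, \cite[Section 3]{PR}. It gives explicit maps by zigzagging through the \v Cech-de Rham bi-complex, under curvature bounds and for forms with many derivatives. We borrow from it the convention of placing constants in degree $-1$. Other treatments use triangulations, \cite{Duc}, \cite{GP}, or take $p=q$ and manifolds uniformly diffeomorphic to $\R^n$, \cite{BR}.

\subsection{Plan of the paper}

Section \ref{input} contains the Euclidean analysis. Section \ref{small} proves the homotopy formula and multiplicativity. Section \ref{large} constructs the subdivision; uniform vanishing is used only there. Section \ref{qi} deduces Theorem \ref{main} and gives the example. For non-limiting exponents, subsections \ref{hardy}, \ref{endpoint} and \ref{limiting} can be skipped.

\section{Analytical input}\label{input}

Throughout, $p\leq q$ and $\frac1p-\frac1q\leq\frac1n$. Forms of degree $-1$ are real numbers, and $d$ sends a number to the corresponding constant function. Forms of lower degree vanish.

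\subsection{A homotopy operator}

Fix $0<r<\frac12$. For a form $\omega$ of degree $j\geq1$ on $\B$, set, as in \cite{IL},
$$
P\omega(x)=\frac1{\mathrm{vol}(r\B)}\int_{r\B}\int_0^1t^{j-1}\,\iota_{x-a}\,\omega(a+t(x-a))\,dt\,da .
$$
If $j=0$, let $P\omega\in\R$ be the mean of $\omega$ on $r\B$. In negative degrees, $P=0$.

\begin{lem}\label{cone}
Let $B=s\B$, $r<s\leq1$. The restriction of $P\omega$ to $B$ depends only on that of $\omega$. If $\omega$ and $d\omega$ are integrable on $B$, then $dP\omega+Pd\omega=\omega$ on $B$. If $(p,q)$ is not limiting (for instance if $p=q$), or if $n=1$, then $P$ is bounded from $L^p(B)$ to $L^q(B)$.
\end{lem}

\begin{pf}
The first claim holds because $B$ is convex. Substitute $z=a+t(x-a)$. Then $da=(1-t)^{-n}dz$ and $|x-a|=|x-z|/(1-t)\leq2$, so integration in $t$ gives
$$
|P\omega(x)|\leq C\int_B|x-z|^{1-n}|\omega(z)|\,dz .
$$
Boundedness follows from Young's inequality if $\frac1p-\frac1q<\frac1n$ or $n=1$, and from the Hardy-Littlewood-Sobolev inequality otherwise. For smooth forms, the identity is the classical Poincar\'e lemma, averaged over $a$. Mollification and boundedness on $L^1$ give the general case.
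\end{pf}

\subsection{The exceptional norms}\label{hardy}

For functions $u$ and $n$-forms $\omega$ on $X$, one sets, following \cite{P},
$$
\|u\|_{L^{BMO}}=\sup_{x}\|u\|_{BMO(B(x,1))},\qquad
\|\omega\|_{L^{\mathcal H^1}}=\int_X\|\omega\|_{\mathcal H^1(B(x,1))}\,dx .
$$
The local norms are understood to be the inhomogeneous ones. The norm of $BMO(B)$ includes the $L^1$ norm, and $\mathcal H^1(B)$ is the space of restrictions to $B$ of the local Hardy space of \cite{Go}, with the quotient norm. Up to constants, both norms lie between the $L^1$ and $L^\infty$ norms, decrease under restriction and are preserved by bi-Lipschitz charts.

\subsection{Limiting Poincar\'e inequalities}\label{endpoint}

As in \cite{P}, limiting exponents require a Euclidean estimate of Bourgain and Brezis, \cite[Theorem 5]{BB}. A \emph{test form} is a smooth form with compact support.

\begin{thm}[Bourgain-Brezis]
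For every test form $\beta$ on $\R^n$ with $1\leq\deg\beta\leq n-1$, there is a form $\beta'$ with $d\beta'=d\beta$ and $\|\beta'\|_\infty\leq C\|d\beta\|_n$.
\end{thm}

We only use the following consequence, which can also be obtained by the elementary methods of \cite{VS}, \cite{LS}. If $\alpha$ and $\beta$ are test forms whose degrees add up to $n-1$, and $\deg\beta\geq1$, then
\begin{equation}\label{bb}
\Big|\int\alpha\wedge d\beta\Big|=\Big|\int d\alpha\wedge\beta\Big|\leq C\,\|d\alpha\|_1\|d\beta\|_n .
\end{equation}
The next lemma is known, see \cite{BFP1}, \cite{BFP2}. We include the usual duality argument.

\begin{lem}\label{poincare}
Let $n\geq2$, let $(p,q)$ be limiting, $1\leq j\leq n$ and $(p,j)\neq(n,1)$. Let $B=s\B$, $r<s\leq\frac12$. A closed $j$-form $\omega$ on $2B$ has a primitive $\psi$ on $B$ with $\|\psi\|_{L^q(B)}\leq C\|\omega\|$. Here $\|\omega\|$ is the norm in $\mathcal H^1(2B)$ if $(p,j)=(1,n)$, and in $L^p(2B)$ otherwise.
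\end{lem}

\begin{pf}
Let $q^*\in\{n,1\}$ be conjugate to $q$. It suffices to show that
$$
\Big|\int\omega\wedge\beta\Big|\leq C\,\|\omega\|\,\|d\beta\|_{q^*}
$$
for test $(n-j)$-forms $\beta$ in $B$. Indeed, by Hahn-Banach, the functional $d\beta\mapsto\int\omega\wedge\beta$ is then represented by an $L^q$ form, which is a primitive of $\pm\omega$.

If $(p,j)=(1,n)$, then $\beta$ is a function. Its local $BMO$ norm is at most $C\|d\beta\|_n$ by the ordinary Poincar\'e inequality, and local $BMO$ is dual to the local Hardy space, \cite{Go}.

Otherwise, let $\phi=\zeta P\omega$, where $\zeta$ is a test function in $2B$ equal to $1$ on $B$. Then $d\phi=\omega$ on $B$ and $\|d\phi\|_p\leq C\|\omega\|$. After mollifying $\phi$, apply (\ref{bb}) to the pair $(\phi,\beta)$ if $p=1$, and to the pair $(\beta,\phi)$ if $p=n$.
\end{pf}

\section{De Rham's theorem at small sizes}\label{small}

\subsection{Whitney forms}

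Let $X$ have bounded geometry. Then $X$ is complete, and the volumes of its $R$-balls lie between two positive constants depending on $R$. Set
$$
\Lambda=3M^2,\qquad\rho=\Lambda^{-k-1}r_0,
$$
and let $0<r\leq\rho$. Choose a maximal $\frac r3$-separated set $Y\subset X$, and a smooth partition of unity $(\chi_y)_{y\in Y}$ with uniformly bounded gradients, where $\chi_y$ is supported in $B(y,r)$. Constants $C$ may depend on $r$, but never on a point of $X$.

Balls of a given radius contain boundedly many points of $Y$, and $\ell^p\subset\ell^q$. So for nonnegative functions $a,b$ on $Y$,
\begin{equation}\label{sum}
a(y)\leq C\sum_{d(y,y')\leq C}b(y')\ \text{ for all }y\quad\Longrightarrow\quad\|a\|_{\ell^q}\leq C'\|b\|_{\ell^p}.
\end{equation}
This is how local estimates will be turned into global ones.

The empty simplex has dimension $-1$ and is the boundary of every vertex. For $\sigma=(y_0,\ldots,y_m)\in Y^{m+1}$ and for an $m$-cochain $\kappa$, put
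$$
w_\sigma=\chi_{y_0}\,d\chi_{y_1}\wedge\cdots\wedge d\chi_{y_m},\qquad
W\kappa=\sum_{\sigma\in Y^{m+1}}\kappa(\sigma)\,w_\sigma .
$$
In degree $-1$, $W$ is the identity. At a point $x$, only simplices contained in $B(x,r)$ contribute. So $\kappa$ need only be defined on the simplices of $Y$ of size $r$.

Let $\tau\mapsto a(\tau)$ assign forms to $m$-simplices, $m\geq0$, and extend it linearly to chains. Then
\begin{equation}\label{whitney}
\sum_{\sigma\in Y^{m+2}}w_\sigma\wedge a(\partial\sigma)=\sum_{\tau\in Y^{m+1}}dw_\tau\wedge a(\tau).
\end{equation}
Indeed, the face omitting $y_0$ gives the right hand side because $\sum\chi_y=1$, and the other faces give $0$ because $\sum d\chi_y=0$. In particular, $W\delta=dW$.

\subsection{Closed 1-forms}

Let $P_y$ be the operator $P$ read in the chart $\varphi_y$. We extend its output by zero outside $U_y$, so that $P_y$ acts on locally integrable forms on $X$.

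Suppose that $\omega=df$ near a small edge $(y_0,y_1)$. Then $P_{y}\omega=f-P_yf$, where $P_yf$ is a mean value of $f$ near $y$. Hence $P_{y_1}P_{y_0}\omega=P_{y_1}f-P_{y_0}f$ is a substitute for the integral of $\omega$ along the edge. The Whitney form of this cochain is $d\sum(P_yf)\chi_y$, and it differs from $\omega$ by the differential of $\sum\chi_yP_y\omega$. Higher degrees follow the same pattern.

\subsection{The general case}

For $\sigma=(y_0,\ldots,y_m)\in Y^{m+1}$, put
$$
P_\sigma=P_{y_m}\cdots P_{y_0},\qquad P_\emptyset=1,
$$
and extend this linearly to chains. For a $j$-form $\omega$, define
$$
I\omega(\sigma)=P_\sigma\omega\in\R\quad\text{if }\sigma\in Y^{j+1}\text{ has size }\rho,
$$
$$
h_m\omega=\sum_{\sigma\in Y^{m+1}}w_\sigma\wedge P_\sigma\omega\quad(0\leq m<j),\qquad
h\omega=\sum_{m=0}^{j-1}(-1)^mh_m\omega .
$$
By Lemma \ref{cone},
\begin{equation}\label{Ibound}
|I\omega(\sigma)|\leq C\,\|\omega\|_{L^1(U_{y_0})}.
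\end{equation}
By Lemma \ref{cone} and (\ref{sum}), $WI$ is bounded on $L^p(X)$, and $h$ is bounded from $L^p(X)$ to $L^q(X)$ if $(p,q)$ is not limiting or if $n=1$.

\begin{pro}\label{homotopy}
Let $\omega$ be a $j$-form such that $\omega$ and $d\omega$ are locally integrable. If $-1\leq j<k$, then $I(d\omega)=\delta I\omega$. If $0\leq j\leq k$, then
$$
\omega-WI\omega=dh\omega+hd\omega .
$$
\end{pro}

\begin{pf}
Let $\sigma=(y_0,\ldots,y_m)$, $m\leq k$, be contained in $B(x,\rho)$. For each vertex $y$ and for $\rho\leq s\leq r_0/\Lambda$,
$$
B(x,s)\subset\varphi_y(2Ms\,\B)\subset B(x,\Lambda s).
$$
So $P_y$ takes forms on $B(x,\Lambda s)$ to forms on $B(x,s)$, and satisfies $P_yd=1-dP_y$ there. By the choice of $\rho$, this relation can be used $m+1$ times to move $d$ across $P_\sigma$ from right to left. We get
\begin{equation}\label{stokes}
P_{\partial\sigma}\omega=P_\sigma d\omega+(-1)^m\,dP_\sigma\omega\qquad\text{on }B(x,\rho).
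\end{equation}
If $m=j+1$, then $P_\sigma\omega=0$ for degree reasons, and this is the first claim.

For $0\leq m\leq j$, let $g_m=\sum_{\sigma\in Y^{m+1}}w_\sigma\wedge P_{\partial\sigma}\omega$. Note that $g_0=\omega$. Multiply (\ref{stokes}) by $w_\sigma$ and sum:
$$
g_m=h_md\omega+(-1)^m\sum_{\sigma\in Y^{m+1}}w_\sigma\wedge dP_\sigma\omega .
$$
If $m<j$, the last term is $dh_m\omega-g_{m+1}$, by Leibniz' rule and (\ref{whitney}). If $m=j$, then $dP_\sigma\omega$ is the constant function $I\omega(\sigma)$. Thus
$$
g_m+g_{m+1}=h_md\omega+dh_m\omega\quad(m<j),\qquad g_j=h_jd\omega+(-1)^jWI\omega .
$$
The alternating sum of these equations is the second claim.
\end{pf}

\subsection{Limiting cases}\label{limiting}

\begin{pro}\label{primitive}
Let $\omega$ be a closed $L^p$ form of degree $j$, $1\leq j\leq k$. Then $\omega-WI\omega$ has an $L^q$ primitive. In the two exceptional cases, the spaces are modified as in Theorem \ref{main}.
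\end{pro}

\begin{pf}
The primitive $h\omega$ will do, unless $n\geq2$ and $(p,q)$ is limiting, which we now assume. If $(p,j)=(n,1)$, the function $h\omega$ and its differential are in $L^n$, so $h\omega\in L^{BMO}$ by the ordinary Poincar\'e inequality.

In the remaining cases, note that a product of two operators $P_y$ is bounded from $L^p$ to $L^q$: pass through an intermediate exponent. Hence $h_m\omega\in L^q$ for $m\geq1$, and only $h_0\omega=\sum\chi_yP_y\omega$ needs attention. On $V_y=\varphi_y(Mr\B)$, which contains $B(y,r)$, let $\psi_y$ be the primitive of $\omega$ given by Lemma \ref{poincare}. Since $P_y\omega-\psi_y$ is closed,
$$
P_y\omega=\psi_y+d\gamma_y\ \text{ on }V_y,\qquad\text{where }\gamma_y=P_yP_y\omega-P_y\psi_y .
$$
The norms of $\psi_y$ and $\gamma_y$ in $L^q(V_y)$ form $\ell^p$, hence $\ell^q$, families. (In the Hardy case, use that $\varphi_y(2Mr\B)\subset B(x,1)$ for all $x\in B(y,r)$.) If $j=1$, then $d\gamma_y$ is the constant $\gamma_y$, so $h_0\omega\in L^q$. If $j\geq2$, then
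$$
h_0\omega-d\sum_y\chi_y\gamma_y=\sum_y(\chi_y\psi_y-d\chi_y\wedge\gamma_y)\in L^q,
$$
so $h\omega-d\sum\chi_y\gamma_y$ is the required primitive.
\end{pf}

\subsection{Multiplicative structure}

\begin{lem}\label{product}
If $\lambda$ is a cocycle, then $W(\kappa\smile\lambda)=W\kappa\wedge W\lambda$ for every cochain $\kappa$.
\end{lem}

\begin{pf}
Let $a$ and $b$ be the degrees of $\kappa$ and $\lambda$. We compute at a point $x$, with all vertices in $Y\cap B(x,r)$. If $b=0$, then $\lambda$ is constant there and the claim is clear. Otherwise, for any vertex $z$, $\lambda$ is the coboundary of $\tau\mapsto\lambda(z,\tau)$. By (\ref{whitney}), $W\lambda=\sum_{\tau\in Y^b}\lambda(z,\tau)\,dw_\tau$, whatever $z$. Therefore
$$
W(\kappa\smile\lambda)=\sum_{\sigma=(y_0,\ldots,y_a)}\kappa(\sigma)\,w_\sigma\wedge\sum_{\tau\in Y^b}\lambda(y_a,\tau)\,dw_\tau=W\kappa\wedge W\lambda .
$$
\end{pf}

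\section{From small simplices to large ones}\label{large}

\subsection{Controlled maps}

Chains are finite real combinations of simplices, with the $\ell^1$ norm. Chain maps are defined in degrees $\leq k$, and are required to be the identity in degree $-1$.

\begin{dfi}
A linear map $T$ from chains to chains is \emph{controlled} if for every $S<\infty$ there is a $C$ such that, for all $\sigma=(x_0,\ldots,x_j)$ of size $S$, the chain $T\sigma$ has norm at most $C$ and its vertices lie in $B(x_0,C)$.
\end{dfi}

\begin{lem}\label{carrier}
If $T$ is a controlled chain map, there is a controlled map $Q$ with $Q\emptyset=0$ and $1-T=\partial Q+Q\partial$ in degrees $\leq k$.
\end{lem}

\begin{pf}
Let $x*c$ be obtained by inserting $x$ as first vertex in each simplex of $c$, so that $\partial(x*c)=c-x*\partial c$. By induction on dimension, $c=\sigma-T\sigma-Q\partial\sigma$ is a cycle with controlled norm and vertices. Put $Q\sigma=x_0*c$.
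\end{pf}

\subsection{Subdivision}

From now on, the cohomology of $X$ vanishes uniformly up to degree $k-1$. By duality, so does its reduced real singular homology.

\begin{lem}\label{subdivision}
If $r$ is small enough, there is a controlled chain map $F$ whose values are combinations of simplices of $Y$ of size $\rho$, and which fixes the simplices of $Y$ of size $r$.
\end{lem}

\begin{pf}
First, there is a $K=K(M,k)$ such that the simplices $\tau$ with $\dim\tau\leq k$ and $K\diam\tau<r_0$ can be spanned, compatibly with faces, by singular simplices $\bar\tau$ of diameter at most $K\diam\tau$. Indeed, suppose that this is done in lower dimensions with a constant $K'$. The faces of $\tau$ give a map of a sphere, with image within distance $(K'+1)\diam\tau$ of the first vertex. Extend it radially in the chart centered at that vertex. The new constant is $2M^2(K'+1)$.

Let $s_j=2r(K+1)^j$, and take $r$ so small that $s_k\leq\rho$. Call a $j$-chain of $Y$ \emph{fine} if its simplices have diameter $<s_j$. Let $v:X\to Y$ be a nearest point map. We construct $F$, with fine values, by induction, starting with $F=v$ on vertices.

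Let $\sigma=(x_0,\ldots,x_j)$, $1\leq j\leq k$. If $\sigma$ lies in $Y$ and has size $r$, put $F\sigma=\sigma$. Otherwise, let $S$ be the least integer such that $\sigma$ has size $S$. Below, ``bounded'' means bounded in terms of $S$.

The fine cycle $z=F\partial\sigma$ has bounded norm and lies at bounded distance from $x_0$. By uniform vanishing, the singular cycle $\bar z$ bounds in a ball of bounded radius around $x_0$. Its simplices have diameter $<Ks_{j-1}$. By the theorem on small simplices, \cite[Proposition 2.21]{Ha}, applied to the open subsets of that ball of diameter $<Ks_{j-1}$, it bounds there a singular chain whose simplices also have diameter $<Ks_{j-1}$. Replace each of them with the image under $v$ of its tuple of vertices. Since $Ks_{j-1}+2r\leq s_j$, this gives a fine chain $c$ with $\partial c=z$, in a ball $B(x_0,R)$ where $R$ depends only on $S$.

It remains to bound the norm. The matrix of $\partial$ on the fine $j$-chains of $Y\cap B(x_0,R)$ has boundedly many rows and columns, and bounded integer entries. So only finitely many matrices occur, and the solvable system $\partial c=z$ has a solution with $\|c\|_1\leq C(S)\|z\|_1$. Let $F\sigma$ be such a solution.
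\end{pf}

\subsection{Discretizing forms at all sizes}

Take $r$ as in Lemma \ref{subdivision}. For a locally integrable form $\omega$ of degree $\leq k$, define a cochain of size $\infty$ by
$$
J\omega(\sigma)=I\omega(F\sigma).
$$
By (\ref{Ibound}), for $\sigma$ of size $S$ and some $C=C(S)$,
\begin{equation}\label{Jbound}
|J\omega(\sigma)|\leq C\,\|\omega\|_{L^1(B(x_0,C))}.
\end{equation}

\begin{pro}\label{inverse}
One has $Jd=\delta J$ in degrees $<k$. There is a controlled map $Q$, with transpose $Q^*$, such that in degrees $0,\ldots,k$,
$$
1-WJ=dh+hd,\qquad1-JW=\delta Q^*+Q^*\delta .
$$
\end{pro}

\begin{pf}
$F$ is a chain map, and $WJ=WI$ since $F$ fixes the simplices used by $W$. So the first two identities follow from Proposition \ref{homotopy}. Next, $JW$ is the transpose of $T\sigma=\sum_\tau Jw_\tau(\sigma)\,\tau$. This map is controlled by (\ref{Jbound}), and it is a chain map because $JW$ commutes with $\delta$. Apply Lemma \ref{carrier}.
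\end{pf}

\section{Quasi-isometry invariance}\label{qi}

\subsection{Packing norms}

For $S<\infty$ and $y\in Y$, let $|\kappa|_S(y)$ be the supremum of $|\kappa(\sigma)|$ over the simplices of size $S$ with first vertex in $B(y,r)$. Let $\|\kappa\|_{p,S}$ be the norm of this function in $\ell^p(Y)$.

\begin{lem}\label{norms}
The norms $\|\cdot\|_{p,\ell,R,S}$ and $\|\cdot\|_{p,S}$ are equivalent.
\end{lem}

\begin{pf}
Given a packing, choose a simplex $\sigma_i$ in each ball. By the volume bounds, boundedly many $\sigma_i$ start in any given $B(y,r)$. So $\|(\kappa(\sigma_i))\|_{\ell^p}\leq C\|\kappa\|_{p,S}$.

Conversely, choose for each $y$ a simplex $\sigma_y$ starting in $B(y,r)$ and contained in a ball $B_y$ of radius $S$. Each $\ell B_y$ meets a bounded number $N$ of the others at most. Greedy colouring splits $(B_y)$ into $N+1$ packings, so $\|(\kappa(\sigma_y))\|_{\ell^p}\leq(N+1)\|\kappa\|_{p,\ell,R,S}$. Take suprema over all choices.
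\end{pf}

The following facts now result from (\ref{sum}), for every exponent $p$.
\begin{itemize}
\item $W$ is bounded from $\|\cdot\|_{p,r}$ to $L^p$, and also to $L^{\mathcal H^1}$ if $p=1$ and to $L^{BMO}$ if $p=\infty$. Indeed, the supremum of $|W\kappa|$ on $B(x,1)$ is at most $C\sum_{d(x,y)\leq2}|\kappa|_r(y)$.
\item $J$ is bounded from each of these spaces to $\|\cdot\|_{p,S}$, for every $S$, by (\ref{Jbound}).
\item Let $Q$ be controlled. For every $S$ there is an $S'\geq S$ such that $Q$ maps simplices of size $S$ to combinations of simplices of size $S'$, and then
\begin{equation}\label{Qbound}
\|Q^*\kappa\|_{q,S}\leq\|Q^*\kappa\|_{p,S}\leq C\,\|\kappa\|_{p,S'} .
\end{equation}
\end{itemize}

\begin{rem}
The cochains of \cite{P} are skew-symmetric. This makes no difference. Skew-symmetrization is a controlled chain map, and the homotopy of Lemma \ref{carrier} uses only the vertices of $\sigma$. So at each size the two complexes are boundedly homotopy equivalent, and $\smile$ corresponds to its skew-symmetrization.
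\end{rem}

\subsection{Packing cohomology and $L^{q,p}$-cohomology}

We prove items 1 and 2 of Theorem \ref{main}. The maps $W$ and $J$ commute with differentials regardless of any decay, so they preserve admissibility. By the bounds above, they induce continuous maps between $\HH^{q,p,j}(X)$ and $\HH_\infty^{q,p,j}(X)$. The composition $JW$ induces the identity by Proposition \ref{inverse} and (\ref{Qbound}). So does $WJ=WI$, by Proposition \ref{primitive} (by Proposition \ref{homotopy} if $j=0$). This proves item 1, with a topological isomorphism.

Given a finite $S$, take $r\leq S$, and let $J_S$ be $J$ followed by restriction to size $S$. Then $W$ is defined on $\HH_S^{q,p,j}(X)$ and $WJ_S$ induces the identity. So $J_S$ is a topological isomorphism onto a direct summand. Let $S'$ be as in (\ref{Qbound}) and let $S''\geq S'$. On one hand, $J_S$ factors through $\HH_{S''}^{q,p,j}(X)$. On the other hand, an admissible $\ell^p$ cochain $\kappa$ of size $S''$ satisfies
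$$
\kappa=J_SW\kappa+\delta Q^*\kappa\qquad\text{at size }S .
$$
Hence restriction and $J_S$ have the same image. This proves item 2.

\subsection{Products}

Let $(p,q)$, $(p',q')$, $(p'',q'')$ be pairs of exponents with $\frac1{p''}=\frac1p+\frac1{p'}$ and $\frac1{q''}=\frac1p+\frac1{q'}=\frac1q+\frac1{p'}$, and let $a+b\leq k$. By H\"older's inequality and Leibniz' rule, $\smile$ induces a product
$$
\HH_\infty^{q,p,a}(X)\otimes\HH_\infty^{q',p',b}(X)\to\HH_\infty^{q'',p'',a+b}(X).
$$
Exactness in degree $k$ is automatic here: a cocycle $\mu$ of size $\infty$ and positive degree is the coboundary of $\mu(x,\cdot)$, for any $x$.

Let $\alpha\in L^p$ and $\beta\in L^{p'}$ be admissible forms of degrees $a$ and $b$, and let $\mu=J\alpha\smile J\beta$. Lemma \ref{product} and Proposition \ref{inverse} give
$$
\alpha\wedge\beta=W\mu+d\eta,\qquad\eta=h\alpha\wedge\beta+(-1)^a\,WJ\alpha\wedge h\beta\in L^{p''}.
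$$
So $\alpha\wedge\beta$ is admissible, and
$$
J(\alpha\wedge\beta)=\mu+\delta(J\eta-Q^*\mu),
$$
where $J\eta-Q^*\mu$ is $\ell^{p''}$, hence $\ell^{q''}$. By item 1, the class of $\alpha\wedge\beta$ depends only on those of $\alpha$ and $\beta$, and $J$ is multiplicative. So is $J_S$. This covers the exceptional cases too. When the target involves $L^{\mathcal H^1}$, one uses any representatives whose product lies in that space, for instance $WJ\alpha$ and $WJ\beta$.

\subsection{Invariance}

A quasi-isometry provides maps $f:X\to X'$ and $g:X'\to X$ whose compositions are at bounded distance from the identities, and under which images and preimages of $R$-balls lie in balls whose radius depends only on $R$.

Let $Y'$ be the net of $X'$. For each $S$ there are $\tilde S$ and $C$ such that $|f^*\kappa|_S(y)$ is at most the sum of $|\kappa|_{\tilde S}(y')$ over $y'\in Y'\cap B(f(y),C)$. Each $y'$ occurs for boundedly many $y$. So $f^*$ is continuous on $\ell^p$ cochains of size $\infty$, for every $p$, and so is $g^*$. Both commute with $\delta$ and $\smile$.

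The chain maps induced by $g\circ f$ and $f\circ g$ are controlled. By Lemma \ref{carrier} and (\ref{Qbound}), $f^*$ and $g^*$ are inverse to each other up to continuous homotopies. If $J'$ is the discretization map of $X'$, then $Wf^*J'$ induces a topological, multiplicative isomorphism $\HH^{q,p,j}(X')\to\HH^{q,p,j}(X)$. This completes item 3.

\subsection{Complexes of Banach spaces}

Let $\pi=(p_0,\ldots,p_k)$ be such that each pair $(p_i,p_{i-1})$ satisfies our standing inequalities and is not limiting. For item 4, take $p_i=q$ if $i<j$ and $p_i=p$ if $i\geq j$.

For $0\leq i<k$, let $\Omega^{\pi,i}$ be the space of $L^{p_i}$ $i$-forms with $L^{p_{i+1}}$ differential, with the graph norm. Let $\Omega^{\pi,k}$ be the space of exact $L^{p_k}$ $k$-forms. It is complete: by Proposition \ref{homotopy}, a closed form $\omega$ is exact if and only if the smooth form $WI\omega$ has zero periods, and this is a closed condition. Define $A^{\pi,\cdot}$ in the same way from cochains of size $\infty$. In degree $j$, these complexes compute $\HH^{q,p,j}(X)$ and $\HH_\infty^{q,p,j}(X)$.

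The maps $W$, $J$, $h$, $Q^*$ are continuous on these complexes, since
$$
dh=1-WJ-hd,\qquad\delta Q^*=1-JW-Q^*\delta .
$$
So $W$ and $J$ are inverse homotopy equivalences. It follows that $Wf^*J'$ is a homotopy equivalence between the Banach complexes $\Omega^{\pi,\cdot}(X')$ and $\Omega^{\pi,\cdot}(X)$.

To get Banach spaces on the packing side as well, let the size depend on the degree, as the exponent does. Put $S_0=r$ and $S_{i+1}=S_i'$, in the notation of (\ref{Qbound}). On $A^{\pi,i}$, keep the single seminorm
$$
\|\kappa\|_{p_i,S_i}+\|\delta\kappa\|_{p_{i+1},S_{i+1}},
$$
without the second term if $i=k$. The maps $\delta$, $W$, $J$ remain bounded. So does $Q^*$, by (\ref{Qbound}) and the formula for $\delta Q^*$. They extend to the Hausdorff completions $\hat A^{\pi,i}$, where they satisfy the same identities. Hence $J:\Omega^{\pi,\cdot}\to\hat A^{\pi,\cdot}$ is a homotopy equivalence of complexes of Banach spaces. As it factors through the equivalence $\Omega^{\pi,\cdot}\to A^{\pi,\cdot}$, completion has not changed the packing cohomology. This proves item 4, and Theorem \ref{main}.

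\subsection{A single size is not enough}

At a fixed size, a collapsed manifold can show the topology of the space onto which it collapses; compare \cite{La}.

\begin{exa}\label{berger}
Let $X$ be the $3$-sphere, with the Berger metric for which the Hopf map is a Riemannian submersion onto the unit $2$-sphere with fibers of length $\frac12$. Then $X$ satisfies the assumptions of Theorem \ref{main} with $k=3$ and $p=q=2$. However $H^{2,2,2}(X)=0$, whereas $H_1^{2,2,2}(X)\neq0$.
\end{exa}

Indeed, $X$ is compact and $H^1(X,\R)=H^2(X,\R)=0$. This gives the assumptions and, by Hodge theory, $H^{2,2,2}(X)=0$. A simplex of size $1$ projects into a spherical cap of radius $1<\pi/2$, which is convex. Let $\kappa(x_0,x_1,x_2)$ be the signed area of the geodesic triangle spanned by the three projections. This is a bounded, skew-symmetric cocycle of size $1$. It is $\ell^2$ because $X$ is compact.

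Triangulate the $2$-sphere with geodesic triangles of diameter $<\frac12$, and lift each vertex to $X$ arbitrarily. Lifts of adjacent vertices are at distance $<\frac12+\frac14$. So the fundamental cycle lifts to a cycle of size $1$, on which $\kappa$ takes the value $4\pi$. Thus $\kappa$ is not a coboundary.

\begin{rem}
The step of \cite{P} which fails here is the horizontal acyclicity of its subsection 5.4. On the enlarged coverings, the operator inverting $\delta$ adds a vertex to a simplex of the nerve of the smallest covering, and the result need not belong to that nerve.
\end{rem}

\begin{thebibliography}{BFP2}

\bibitem[BFP1]{BFP1} A. Baldi, B. Franchi, P. Pansu, \emph{$L^1$-Poincar\'e and Sobolev inequalities for differential forms in Euclidean spaces}, Sci. China Math. 62 (2019), arXiv:1902.10138.

\bibitem[BFP2]{BFP2} A. Baldi, B. Franchi, P. Pansu, \emph{Continuous primitives for higher degree differential forms in Euclidean spaces, Heisenberg groups and applications}, arXiv:2403.16602.

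\bibitem[BB]{BB} J. Bourgain, H. Brezis, \emph{New estimates for elliptic equations and Hodge type systems}, J. Eur. Math. Soc. 9 (2007), 277--315.

\bibitem[BP]{BP} M. Bourdon, H. Pajot, \emph{Cohomologie $\ell_p$ et espaces de Besov}, J. Reine Angew. Math. 558 (2003), 85--108.

\bibitem[BR]{BR} M. Bourdon, B. R\'emy, \emph{Non-vanishing for group $L^p$-cohomology of solvable and semisimple Lie groups}, arXiv:2109.07579.

\bibitem[Duc]{Duc} S. Ducret, \emph{$L_{q,p}$-cohomology of Riemannian manifolds and simplicial complexes of bounded geometry}, Thesis 4544, EPFL, 2009.

\bibitem[Dup]{Dup} J. L. Dupont, \emph{Simplicial de Rham cohomology and characteristic classes of flat bundles}, Topology 15 (1976), 233--245.

\bibitem[El]{El} G. Elek, \emph{Coarse cohomology and $\ell_p$-cohomology}, $K$-Theory 13 (1998), 1--22.

\bibitem[Gen]{Gen} L. Genton, \emph{Scaled Alexander-Spanier cohomology and $L_{q,p}$ cohomology for metric spaces}, Thesis, EPFL, 2014.

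\bibitem[Get]{Get} E. Getzler, \emph{Lie theory for nilpotent $L_\infty$-algebras}, Ann. of Math. 170 (2009), 271--301.

\bibitem[Go]{Go} D. Goldberg, \emph{A local version of real Hardy spaces}, Duke Math. J. 46 (1979), 27--42.

\bibitem[GP]{GP} V. Gol'dshtein, R. Panenko, \emph{On the de Rham homomorphism for $L_\pi$-cohomologies}, arXiv:2312.12071.

\bibitem[Gr]{Gr} M. Gromov, \emph{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182, Cambridge University Press, 1993.

\bibitem[Ha]{Ha} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[IL]{IL} T. Iwaniec, A. Lutoborski, \emph{Integral estimates for null Lagrangians}, Arch. Rational Mech. Anal. 125 (1993), 25--79.

\bibitem[LS]{LS} L. Lanzani, E. M. Stein, \emph{A note on div curl inequalities}, Math. Res. Lett. 12 (2005), 57--61.

\bibitem[La]{La} J. Latschev, \emph{Vietoris-Rips complexes of metric spaces near a closed Riemannian manifold}, Arch. Math. 77 (2001), 522--528.

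\bibitem[P1]{P95} P. Pansu, \emph{Cohomologie $L^p$: invariance sous quasiisom\'etries}, preprint, 1995, revised 2004.

\bibitem[P2]{P} P. Pansu, \emph{Cup-products in $L^{q,p}$-cohomology: discretization and quasi-isometry invariance}, arXiv:1702.04984.

\bibitem[PR]{PR} P. Pansu, M. Rumin, \emph{On the $\ell^{q,p}$ cohomology of Carnot groups}, Ann. H. Lebesgue 1 (2018), 267--295.

\bibitem[VS]{VS} J. Van Schaftingen, \emph{Estimates for $L^1$-vector fields}, C. R. Math. Acad. Sci. Paris 339 (2004), 181--186.

\bibitem[We]{We} A. Weil, \emph{Sur les th\'eor\`emes de de Rham}, Comment. Math. Helv. 26 (1952), 119--145.

\bibitem[Wh]{Wh} H. Whitney, \emph{Geometric integration theory}, Princeton University Press, 1957.

\end{thebibliography}

\end{document}
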